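\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\Leb}{\textnormal{Leb}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ent}{Ent}

\title[The Entropic Measure Has No Ricci Bounds]{A Short Proof that the Entropic Measure over the Interval Has No Lower Ricci Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Chodosh's theorem that Wasserstein space over the unit interval, equipped with the entropic measure of von Renesse and Sturm, has no lower Ricci bound in the sense of Lott-Villani-Sturm. Such a bound would force the entropy to grow at most linearly along a certain geodesic leaving the reference measure. We show that it has infinite initial slope. The only fact needed about the entropic measure is that one of its marginal densities is positive and blows up at the origin.
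\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since the work of Otto \cite{Otto}, the space $\cP(M)$ of probability measures on a compact Riemannian manifold, with the $2$-Wasserstein distance $d^W$, has been viewed as a formal Riemannian manifold of infinite dimension. Once a reference measure on $\cP(M)$ is chosen, the theory of Lott-Villani \cite{LV} and Sturm \cite{Sturm} lets one ask whether its Ricci curvature is bounded below. On $\cP_0:=\cP([0,1])$, a natural candidate is the entropic measure $\PP^\beta_0$ of von Renesse and Sturm \cite{RS}, which satisfies Poincar\'e and log-Sobolev inequalities by work of D\"oring and Stannat \cite{DS}. Chodosh \cite{Chodosh,Essay} showed that it nevertheless has no lower Ricci bound.

The purpose of this paper is to simplify the proof of his theorem. We state it first for the model of $\cP_0$ by inverse distribution functions (all definitions are recalled below).

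\begin{theo}\label{theo:main}
For every $\beta>0$ and every $K\in\RR$, the space $(\cG_0,d^{L^2},\QQ^\beta_0)$ fails to have generalized $\Ric\geq K$.
\end{theo}

The two models are isomorphic as metric measure spaces, so this gives:

\begin{coro}
For every $\beta>0$ and every $K\in\RR$, the space $(\cP_0,d^W,\PP^\beta_0)$ fails to have generalized $\Ric\geq K$.
\end{coro}

The only earlier argument we know is Chodosh's. He joins $\QQ^\beta_0$ to its normalized restriction to $\{g(s)>1/2\}$, derives a logarithmic Brunn-Minkowski inequality at a fixed intermediate time, and contradicts it by sending $s\to0$. This requires a family of geodesics, a bound on their lengths that is uniform in $s$, and the asymptotics of a quotient of Gamma functions and incomplete beta integrals.

We keep his test measures, but we fix $s$ and look at the start of a single geodesic. The proof then reduces to the two inequalities
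\[
\QQ^\beta_0\{g(s)\leq t/2\}\ \leq\ \Ent(\mu_t|\QQ^\beta_0)\ \leq\ Ct,
\]
which cannot hold for small $t$ if the density of $g(s)$ blows up at $0$. No constant has to be tracked and no integral has to be evaluated. The whole argument consists of the standard Lemma \ref{lemm:line}, which we prove, and Section \ref{sect:proof}.

\subsection{Optimal Transport and Wasserstein Space}\label{subsect:ot}

Let $(X,d)$ be a compact metric space and $\cP(X)$ its set of Borel probability measures. For $\mu,\nu\in\cP(X)$, set
\[
d^W(\mu,\nu)^2:=\inf \EE\, d(x,y)^2,
\]
where the infimum is over all \emph{couplings}, that is, pairs of random points $x,y$ with laws $\mu,\nu$. We use two textbook facts. The infimum is attained \cite[Theorem 4.1]{Villani09}. Also, a coupling of $\mu,\nu$ and a coupling of $\nu,\sigma$ can be \emph{glued}, meaning that they can be realized as $(x,y)$ and $(y,z)$ for a single random triple $(x,y,z)$ \cite[Lemma 7.6]{Villani03}. As usual, geodesics are minimizing and have constant speed, so a geodesic $(\mu_t)_{t\in[0,1]}$ in $\cP(X)$ satisfies $d^W(\mu_t,\mu_{t'})=|t-t'|\,d^W(\mu_0,\mu_1)$.

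Given $m\in\cP(X)$, the \emph{entropy} of $\mu$ is $\Ent(\mu|m):=\int\rho\log\rho\,dm$ if $\mu=\rho m$, and $+\infty$ if $\mu$ is not absolutely continuous with respect to $m$.

\begin{defi}\label{defi:ric}
The space $(X,d,m)$ has \emph{generalized $\Ric\geq K$} if every pair $\mu_0,\mu_1\ll m$ in $\cP(X)$ is joined by some geodesic such that, for all $t\in(0,1)$,
\begin{equation}\label{eq:convex}
\Ent(\mu_t|m)\leq(1-t)\Ent(\mu_0|m)+t\Ent(\mu_1|m)-\frac K2t(1-t)\,d^W(\mu_0,\mu_1)^2.
\end{equation}
\end{defi}

This is the definition used in \cite{Chodosh}, where it is also called weak a.c.\ $K$-displacement convexity.

\subsection{Metric Structure of $(\cP_0,d^W)$}

Let $\cG_0$ be the set of nondecreasing, right continuous functions $g:[0,1]\to[0,1]$, normalized by $g(1)=1$. It is a compact convex subset of $L^2([0,1])$, and we write $d^{L^2}$ for the induced metric. The map $\Psi(g):=g_*\Leb$ is an isometry of $(\cG_0,d^{L^2})$ onto $(\cP_0,d^W)$; see \cite[Theorem 2.18]{Villani03}. For $s\in(0,1)$, right continuity gives $g(s)=\lim_{n\to\infty} n\int_s^{s+1/n}g$. Hence $g(s)$ is determined by the $L^2$ class of $g$, and is a Borel function on $\cG_0$.

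Geodesics in $\cP(\cG_0)$ move mass along straight lines. This is well known (cf.\ \cite[Section 7.2]{AGS}, \cite[Proposition 2.10]{LV}), and the form we need is quickly proved.

\begin{lemm}\label{lemm:line}
If $(\mu_t)$ is a geodesic in $\cP(\cG_0)$ and $t\in(0,1)$, then there is a coupling $(f,g)$ of $\mu_0,\mu_1$ such that $(1-t)f+tg$ has law $\mu_t$.
\end{lemm}

\begin{proof}
Let $D=d^W(\mu_0,\mu_1)$. Glue an optimal coupling $(f,h)$ of $\mu_0,\mu_t$ to an optimal coupling $(h,g)$ of $\mu_t,\mu_1$. In the Hilbert norm $\|u\|^2:=\EE\int_0^1u^2$ we have
\[
\|f-h\|=tD,\qquad\|h-g\|=(1-t)D,\qquad\|f-g\|\geq D,
\]
the last because $(f,g)$ couples $\mu_0$ and $\mu_1$. So equality holds in the triangle inequality, and in a Hilbert space this forces $h=(1-t)f+tg$.
\end{proof}

\subsection{Entropic Measure}

For $\beta>0$, the \emph{entropic measure} $\QQ^\beta_0\in\cP(\cG_0)$ of \cite[Proposition 3.4]{RS} is the law of the Dirichlet process. That is, for each partition $0=t_0<t_1<\dots<t_{N+1}=1$, the increments $g(t_{i+1})-g(t_i)$ have the Dirichlet distribution with parameters $\beta(t_{i+1}-t_i)$. One sets $\PP^\beta_0:=\Psi_*\QQ^\beta_0$. We only need the case $N=1$, which says that for $s\in(0,1)$ the value $g(s)$ has the density
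\begin{equation}\label{eq:density}
p(x)=c\,x^{\beta s-1}(1-x)^{\beta(1-s)-1},\qquad 0<x<1,
\end{equation}
for some constant $c=c(\beta,s)>0$.

\subsection{Heuristics}

The following one dimensional picture motivates the proof, but is not used in it. On $[0,1]$, the measure $x^{a-1}dx$ has potential $V=(1-a)\log x$. When $a<1$, its weighted Ricci curvature $V''=-(1-a)/x^2$ tends to $-\infty$ at the origin. Optimal transport detects this at first order. If we pull the mass away from the origin at unit speed, then by time $t$ we have emptied a region of measure comparable to $t^a$. This costs at least that much entropy, whereas a curvature bound allows only $O(t)$. By \eqref{eq:density}, the coordinate $g(s)$ behaves in the same way, with $a=\beta s$.

\subsection{Acknowledgments}

The measures $\mu_0,\mu_1$ below, and the observation that their interpolant lies in $\{g(s)>t/2\}$, are taken from \cite{Chodosh}. His argument in turn builds on the link between displacement convexity and log-concavity in \cite[Chapter 9]{AGS}. Our entropy bound is a weaker, linear form of the logarithmic one he uses. What we add is that this weaker bound suffices, for one fixed $s$, if it is applied as $t\to0$. The resulting inequality is an analogue of the linear small ball estimates for log-concave measures due to Lata{\l}a \cite{Latala} and Gu\'edon \cite{Guedon}; see also \cite[Section 3.2]{Fradelizi}. None of these results is used in the proof.

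\section{Proof of Theorem \ref{theo:main}}\label{sect:proof}

Write $\QQ=\QQ^\beta_0$ and fix $s\in(0,1)$ with $\beta s<1$. The density $p$ in \eqref{eq:density} is then positive on $(0,1)$, and $p(x)\to\infty$ as $x\to0$. Let $\mu_0=\QQ$, and let $\mu_1$ be $\QQ$ conditioned on the event $\{g(s)>1/2\}$, which has positive measure. Then $\Ent(\mu_0|\QQ)=0$, and $\Ent(\mu_1|\QQ)<\infty$ because $\mu_1$ has bounded density.

Suppose that $(\cG_0,d^{L^2},\QQ)$ has generalized $\Ric\geq K$. By \eqref{eq:convex}, there are a geodesic $(\mu_t)$ from $\mu_0$ to $\mu_1$ and a constant $C<\infty$ with
\begin{equation}\label{eq:upper}
\Ent(\mu_t|\QQ)\leq Ct\qquad\text{for all }t\in(0,1).
\end{equation}
In particular, $\mu_t$ has a density $\rho_t$ with respect to $\QQ$.

By Lemma \ref{lemm:line}, $\mu_t$ is the law of $(1-t)f+tg$, where $f(s)\geq0$ and $g(s)>1/2$ almost surely. Therefore $\rho_t=0$ almost everywhere on the set $\{h\in\cG_0:h(s)\leq t/2\}$. The function $r\log r-r+1$ is nonnegative on $[0,\infty)$ and equals $1$ at $r=0$, so
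\begin{equation}\label{eq:lower}
\Ent(\mu_t|\QQ)=\int_{\cG_0}(\rho_t\log\rho_t-\rho_t+1)\,d\QQ\ \geq\ \QQ\{\rho_t=0\}\ \geq\ \int_0^{t/2}p(x)\,dx.
\end{equation}
Together, \eqref{eq:upper} and \eqref{eq:lower} say that the average of $p$ over $(0,t/2)$ is at most $2C$ for every $t\in(0,1)$. This contradicts $p(x)\to\infty$ as $x\to0$. \qed

\medskip

We remark that the proof gives slightly more than the theorem. The bound \eqref{eq:lower} holds along \emph{every} geodesic from $\mu_0$ to $\mu_1$ (trivially so when $\mu_t$ has no density), and hence $\Ent(\mu_t|\QQ)/t\to\infty$ as $t\to0$. Thus a single pair of measures, depending only on $\beta$, violates \eqref{eq:convex} for all $K$ at once.

\section{Higher Dimensional Setting}

In \cite{SturmMult}, Sturm defined an entropic measure $\PP^\beta$ on $\cP(M)$ for a compact Riemannian manifold $M$, and Chodosh conjectured in \cite{Chodosh} that it too has no lower Ricci bound. We do not prove this conjecture, but we record what our argument would require.

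The linear structure of $\cG_0$ served only to show that $\ell(g)=g(s)$ satisfies
\begin{equation}\label{eq:ell}
\ell(\gamma(t))\geq t\,\ell(\gamma(1))
\end{equation}
along geodesics $\gamma$. On any compact geodesic space $X$, every geodesic in $\cP(X)$ is given by the time $t$ laws of a random geodesic of $X$ \cite[Proposition 2.10]{LV}. Using this in place of Lemma \ref{lemm:line}, Section \ref{sect:proof} shows the following. If $(X,d,m)$ has generalized $\Ric\geq K$, if $\ell\geq0$ is a Borel function satisfying \eqref{eq:ell} along all geodesics, and if $m\{\ell>\delta\}>0$ for some $\delta>0$, then $m\{\ell\leq\delta t\}=O(t)$ as $t\to0$. The conjecture would therefore follow from finding such a function on $\cP(M)$ for which this last estimate fails with $m=\PP^\beta$. We do not know whether one exists for general $M$.

\end{document}
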